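\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem*{thmone}{Theorem 1}
\newtheorem*{thmtwo}{Theorem 2}
\newtheorem*{thmthree}{Theorem 3}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\ab}{\mathrm{ab}}
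\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}
\title[Realization problem for Iwasawa modules]{Realization problem for Iwasawa modules with restricted ramification and splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime and $\Lambda$ the Iwasawa algebra. We study which $\Lambda$-modules occur as $S$-ramified $T$-split Iwasawa modules of $\Z_p$-extensions of number fields. We show that every finitely generated $\Lambda$-module occurs up to pseudo-isomorphism, and that every $\Lambda$-module which is finitely generated over $\Z_p$ occurs up to isomorphism. The non-abelian analogue holds for all $p$-adic analytic pro-$p$ groups. These results are applications of an exact form of the Chebotarev theorem, which we obtain by moving the $\Z_p$-extension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

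This paper is concerned with the inverse problem of Iwasawa theory: which modules over the Iwasawa algebra come from number fields? Our aim is a converse to the structure theorem for Iwasawa modules with restricted ramification and splitting (Theorem 3 below). We begin with two known results, which show where the difficulty lies.

We fix an odd prime $p$ and a group $\Gamma\cong\Z_p$ with a topological generator $\gamma$. We put $\Lambda=\Z_p[[\Gamma]]=\Z_p[[t]]$, where $t=\gamma-1$. A $\Z_p$-extension $K_\infty/K$ always has a base field of finite degree over $\Q$, and it comes with an identification $\Gal(K_\infty/K)=\Gamma$. Let $S$ and $T$ be disjoint finite sets of finite primes of $K$. Let $K_{\infty,S}^T$ be the maximal pro-$p$ extension of $K_\infty$ which is unramified outside $S$ and in which all primes of $K_\infty$ above $T$ split completely. We put
\[
\Pi_S^T(K_\infty/K)=\Gal(K_{\infty,S}^T/K),\qquad
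X_S^T(K_\infty)=\Gal(K_{\infty,S}^T/K_\infty)^{\ab}.
\]
The finitely generated $\Lambda$-module $X_S^T(K_\infty)$ is the \emph{$S$-ramified $T$-split Iwasawa module}. Its invariants are studied, for example, in \cite{Ja}, \cite{JMP} and \cite{IMO}. For the unramified module, where $S=T=\emptyset$, the realization problem was taken up by Ozaki.

\begin{thmone}[Ozaki \cite{Oz1}]
Every finite $\Lambda$-module is the unramified Iwasawa module of some $\Z_p$-extension. Every non-negative integer is the $\mu$-invariant of the unramified Iwasawa module of some $\Z_p$-extension.
\end{thmone}

Fujii, Ohgi and Ozaki \cite{FOO} prescribed the $\lambda$-invariant for small $p$. On the non-abelian side, Ozaki \cite{Oz2} realized every finite $p$-group by a $p$-class field tower; see \cite{HMR2} for a shorter proof and \cite{MS} for a version with split primes. Much less freedom is known for infinite groups. Let $G_S^T(K)$ be the Galois group of the maximal $S$-ramified $T$-split pro-$p$ extension of $K$ itself.

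\begin{thmtwo}[Lim--Maire \cite{LM}]
Assume that $\sum_{\fp\in S,\,\fp\mid p}[K_\fp:\Q_p]\ge \#T+r_1(K)+r_2(K)$. If $G_S^T(K)$ is $p$-adic analytic, then its dimension is one or two. The group $\Z_p\times\Z_p$ occurs in this way.
\end{thmtwo}

Each of these results prescribes a finite object, a numerical invariant or one particular group. To our knowledge, it has not been known whether an arbitrary distinguished polynomial, even of degree two, is the characteristic polynomial of some $X_S^T(K_\infty)$. We prove the following theorem.

\begin{thmthree}[Theorems \ref{thm:groups} and \ref{thm:modules}, Corollaries \ref{cor:Zp}, \ref{cor:pseudo} and \ref{cor:poly}]
There is a tower of number fields $k_0\subset k_1\subset\cdots$ with $[k_r:\Q]=2p^{r+1}$ which has the following properties. In each statement, $K_\infty$ is a suitable $\Z_p$-extension of $K=k_r$ and $S$, $T$ are suitable disjoint finite sets of primes of $K$. In {\rm(1)}, {\rm(2)} and {\rm(3)}, $r$ is any sufficiently large integer.
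\begin{enumerate}
\item Every elementary $\Lambda$-module
\[
\Lambda^{a}\oplus\bigoplus_{i}\Lambda/(f_i)\oplus\bigoplus_{j}\Lambda/(p^{e_j})\qquad(f_i\text{ distinguished polynomials})
\]
is isomorphic to $X_S^T(K_\infty)$. Hence every finitely generated $\Lambda$-module is pseudo-isomorphic to such an Iwasawa module.
\item Every $\Lambda$-module which is finitely generated over $\Z_p$ is isomorphic to $X_S^T(K_\infty)$.
\item Every $p$-adic analytic pro-$p$ group equipped with a surjection onto $\Gamma$ is isomorphic to $\Pi_S^T(K_\infty/K)$, compatibly with the maps to $\Gamma$.
\item If $p^r\ge\lambda+2$, then the module $\Lambda/(f)$ is isomorphic to $X_S^T(K_\infty)$ for every distinguished polynomial $f$ of degree $\lambda$.
\end{enumerate}
\end{thmthree}

Part (1) solves the realization problem for the modules $X_S^T$ up to pseudo-isomorphism. We use the freedom to choose $S$ and $T$ in an essential way. The problem with $S=T=\emptyset$ is not settled here.

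Theorem 3 differs from Theorems 1 and 2 in that the objects to be realized have continuous moduli. The Chebotarev theorem controls a Frobenius element only in a finite quotient, as Lim and Maire point out. Thus it produces relations which are only close to the desired ones. No better choice of primes can remove this error, since there are countably many triples $(K,S,T)$ and uncountably many polynomials.

The new idea is to choose the primes first, and then to remove the error by moving $K_\infty$. There are two ingredients.
\begin{enumerate}
\item[(a)] The field $k_r$ has $p^r$ primes above $p$ whose decomposition groups $\langle a_i,b_i\rangle$ are independent free factors of the global Galois group (\S\ref{sec:fields}).
\item[(b)] If such a prime belongs to $T$, it imposes a relation $b_i=a_i^{z_i}$, where $z_i\in\Z_p$ depends on $K_\infty$. We place the elements $b_i$ inside the approximate Frobenius relations and solve for the $z_i$ by successive approximation (\S\ref{sec:cheb}).
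\end{enumerate}

Several of the tools come from earlier work. Greenberg \cite{Gr} used free pro-$p$ Galois groups to construct $p$-adic Lie extensions. Cutting a Galois group by Frobenius relations is a technique of \cite{HMR1} and \cite{LM}. The correction of a homomorphism by cocycles at auxiliary primes goes back to Ramakrishna \cite{Ra}; see also \cite{KLR}.

\section{Pro-$p$ groups and Galois groups (Review of known facts)}

Subgroups are closed, homomorphisms and cocycles are continuous, and generation is meant topologically. We write $\Phi(G)$ for the Frattini subgroup of a pro-$p$ group $G$, $\nc{\ \cdot\ }$ for the normal closure, and $\ast$ for the free pro-$p$ product. We put $h^i(G)=\dim H^i(G,\Fp)$.

\subsection{Pro-$p$ groups}
The following facts are found in \cite[Chap.~III, \S 9]{NSW}, \cite[Chap.~2 and 3]{RZ} and \cite[Chap.~3, 4 and 8]{DDMS}. Let $G$ be a finitely generated pro-$p$ group.

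\begin{enumerate}
\item[\textbf{(G1)}] A subset generates $G$ if and only if it generates $G/\Phi(G)$. A subset of a normal subgroup $R$ generates $R$ normally if and only if it generates $R/R^p[R,G]$. A surjective endomorphism of $G$ is bijective.
\item[\textbf{(G2)}] The minimal number of generators of $G$ is $h^1(G)$. If $G=\mathbb{F}/R$ with $\mathbb{F}$ free of rank $h^1(G)$, then $\dim R/R^p[R,\mathbb{F}]=h^2(G)$. In particular, $G$ is free if $h^2(G)=0$.
\item[\textbf{(G3)}] Let $\mathbb{F}$ be free on a finite set $\{x\}\sqcup Z$. The kernel of the map $\mathbb{F}\to\Z/p^r$ with $x\mapsto1$ and $Z\to\{0\}$ is free on $x^{p^r}$ and the elements $x^jzx^{-j}$ ($z\in Z$, $0\le j<p^r$). Consequently, if $H$ is the kernel of the map $\mathbb{F}\to\Gamma$ with $x\mapsto\gamma$ and $Z\to\{1\}$, then $H^{\ab}$ is a free $\Lambda$-module with basis $Z$.
\item[\textbf{(G4)}] A $p$-adic analytic pro-$p$ group $\cG$ is finitely presented and has an open normal uniform subgroup $\cU$. The sets $\cU_\nu=\{x^{p^\nu}\mid x\in\cU\}$ ($\nu\ge0$) are open normal subgroups of $\cG$ with trivial intersection, and $[\cU,\cU_\nu]\subset\cU_{\nu+1}$. The quotient $V=\cU/\cU_1$ is an $\Fp$-vector space of dimension $\dim\cG$. The map $x\mapsto x^{p^\nu}$ induces an isomorphism $V\cong\cU_\nu/\cU_{\nu+1}$, which commutes with conjugation by $\cG$.
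\end{enumerate}

\subsection{Galois groups with restricted ramification}
Let $K$ be a totally imaginary number field, $S_p$ its set of primes above $p$, and $\Sigma\supset S_p$ a finite set of primes. We denote by $G_\Sigma(K)$ the Galois group of the maximal pro-$p$ extension $K_\Sigma$ of $K$ unramified outside $\Sigma$. It is finitely generated. Let $\chi:G_\Sigma(K)\to1+p\Z_p$ be the pro-$p$ part of the cyclotomic character. Frobenius elements are arithmetic. Thus $\chi$ sends a Frobenius element at $v\notin\Sigma$ to the norm $Nv$ whenever $Nv\equiv1\bmod p$.

\begin{enumerate}
\item[\textbf{(A1)}] We have $h^1(G_\Sigma(K))-h^2(G_\Sigma(K))=r_2(K)+1$ (\cite[(8.7.5) and (10.4.8)]{NSW}).
\item[\textbf{(A2)}] Let $U_v$ be the pro-$p$ completion of the unit group of $K_v$. Class field theory gives an exact sequence
\[
\mathcal{O}_K^\times\otimes\Z_p\longrightarrow\prod_{v\in\Sigma}U_v\longrightarrow G_\Sigma(K)^{\ab}\longrightarrow \mathrm{Cl}_K\otimes\Z_p\longrightarrow0,
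\]
in which $U_v$ maps onto the inertia group at $v$.
\item[\textbf{(A3)}] If $K_v=\Q_p$, a decomposition group at $v$ in $G_\Sigma(K)$ is generated by two elements, and $\chi$ maps it onto $1+p\Z_p$. If $v\nmid p$, an inertia group at $v$ is generated by one element $\tau$, and every lift $\sigma$ of the Frobenius element satisfies $\sigma\tau\sigma^{-1}=\tau^{Nv}$.
\item[\textbf{(A4)}] Let $M$ be an open normal subgroup of $G_\Sigma(K)$ and $g\in G_\Sigma(K)$. Infinitely many primes $v\notin\Sigma$ with $Nv\equiv1\bmod p$ have a Frobenius element in $gM$. This is the Chebotarev theorem, combined with the fact that $[K(\mu_p):K]$ is prime to $p$.
\end{enumerate}

The field $K$ is called \emph{$p$-rational} if $G_{S_p}(K)$ is free. Its rank is then $r_2(K)+1$ by (A1). By counting ranks in (A2), we see that the map
\begin{equation}\label{eq:leopoldt}
\mathcal{O}_K^\times\otimes\Z_p\longrightarrow\prod_{v\mid p}U_v
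\end{equation}
has finite kernel in this case. It is injective on roots of unity, and hence it is injective.

\section{Setting: a tower of $p$-rational fields}\label{sec:fields}

In this section we construct the fields $k_r$ and describe their Galois groups. The arguments belong to the theory of $p$-rational fields of Gras--Jaulent \cite{GJ} and Movahhedi \cite{Mo}. We give proofs because we need to know the position of the decomposition groups above $p$.

\subsection{Construction of the fields}
We start with an imaginary quadratic field. The congruence used below is that of Gold's criterion \cite{Go}, and explicit fields of a similar shape appear in \cite{Ito}.

\begin{lemma}\label{lem:quadratic}
The prime $p$ splits in $k=\Q(\sqrt{1-4p})$, say as $\fp\overline{\fp}$. The group $G_{S_p}(k)$ is free of rank two, and it is equal to a decomposition group at $\fp$.
\end{lemma}

\begin{proof}
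Let $\xi,\overline{\xi}$ be the roots of $x^2-x+p$. The ideals $\fp=(\xi)$ and $\overline{\fp}=(\overline{\xi})$ have norm $p$, and they are distinct because $\xi+\overline{\xi}=1$. Thus $p$ splits, and in particular $\mu_p\not\subset k$.

The discriminant $D$ of $k$ is odd and $|D|<4p$. A reduced form $(a,b,c)$ of discriminant $D$ satisfies $a\le A:=\sqrt{|D|/3}$ and $-a<b\le a$ with $b$ odd. Hence the class number of $k$ is at most
\[
\frac{A(A+1)}{2}<\frac{2p}{3}+\sqrt{\frac p3}\le p .
\]
By (A2), we obtain $G_{S_p}(k)^{\ab}=U_\fp\times U_{\overline{\fp}}\cong\Z_p^2$. By (A1) and (G2), the group $G_{S_p}(k)$ is free of rank two.

In $k_{\overline{\fp}}=\Q_p$ the element $\overline{\xi}$ is a uniformizer. Hence $\xi=1-\overline{\xi}$ generates $U_{\overline{\fp}}=1+p\Z_p$. Since $\xi$ is a unit outside $\fp$, the reciprocity law shows that its local symbols at $\fp$ and at $\overline{\fp}$ are inverse to each other in $G_{S_p}(k)^{\ab}$. Therefore the decomposition group at $\fp$ in $G_{S_p}(k)^{\ab}$ contains both $U_\fp$ and $U_{\overline{\fp}}$. We conclude by (G1).
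\end{proof}

\begin{lemma}\label{lem:kzero}
There is a $p$-rational field $k_0\supset k$ of degree $2p$ over $\Q$ in which $p$ splits completely. The group $G_{S_p}(k_0)$ has a basis $a,b,y_1,\dots,y_{p-1}$ such that $\langle a,b\rangle$ is a decomposition group at a prime above $p$.
\end{lemma}

\begin{proof}
Put $L=\Q(\mu_p,p^{1/p})$. This field is non-abelian and has the same degree as $\Q(\mu_{p^2})$, so $[L(\mu_{p^2}):L]=p$. The field $L(\mu_{p^2})$ has odd degree over $\Q(\mu_p)$. Hence its quadratic subfield lies in $\Q(\mu_p)$ and is different from $k$. It follows that $kL(\mu_{p^2})/L$ is cyclic of degree $2p$. We choose a prime number $\ell$ which is unramified in $kL(\mu_{p^2})$ and has a Frobenius element generating this cyclic group. Then $\ell$ is inert in $k$, $\ell\equiv1\bmod p$, $\ell\not\equiv1\bmod p^2$, and $p$ is a $p$-th power modulo $\ell$.

Let $k_0$ be the compositum of $k$ and the subfield of $\Q(\mu_\ell)$ of degree $p$. The prime $p$ splits completely in $k_0$. The extension $k_0/k$ is ramified exactly at $\fl=\ell\mathcal{O}_k$.

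Put $\widetilde G=G_{S_p\cup\{\fl\}}(k)$, and take $\sigma,\tau\in\widetilde G$ at $\fl$ as in (A3). Since $\chi(\sigma)=\ell^2$ generates $1+p\Z_p$, the image of $\sigma$ belongs to a basis of $G_{S_p}(k)=\widetilde G/\nc{\tau}$. Hence $\widetilde G$ is generated by $\tau$, $\sigma$ and one more element $x$. Let $U$ be the normal subgroup of index $p$ which fixes $k_0$. It does not contain $\tau$. After multiplying $\sigma$ and $x$ by powers of $\tau$, we may assume that they lie in $U$. By (G3), $U$ is generated by $\tau^p$ and the elements
\[
\tau^jx\tau^{-j},\qquad \tau^j\sigma\tau^{-j}=\tau^{j(1-\ell^2)}\sigma\qquad(0\le j<p).
\]
The group $G_{S_p}(k_0)$ is a quotient of $U$ in which the inertia element $\tau^p$ is trivial. As $p$ divides $1-\ell^2$, it is generated by $p+1=r_2(k_0)+1$ elements. By (A1) and (G2), it is free of rank $p+1$.

Let $\langle a,b\rangle\subset G_{S_p}(k_0)$ be a decomposition group at a prime above $\fp$; two generators suffice by (A3). Since $\fp$ splits completely in $k_0$, the restriction map $G_{S_p}(k_0)\to G_{S_p}(k)$ sends $\langle a,b\rangle$ onto a decomposition group at $\fp$. This is the whole of $G_{S_p}(k)$ by Lemma \ref{lem:quadratic}. Hence $a$ and $b$ are linearly independent modulo $\Phi(G_{S_p}(k_0))$, and they extend to a basis.
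\end{proof}

\begin{defn}\label{def:kr}
For $r\ge0$, let $k_r$ be the cyclic extension of $k_0$ cut out by the map $G_{S_p}(k_0)\to\Z/p^r$ which sends $y_1$ to $1$ and the other basis elements to $0$.
\end{defn}

The group $G_{S_p}(k_r)$ is the kernel of this map, so $k_r$ is $p$-rational. The kernel contains $\langle a,b\rangle$. Hence the corresponding prime splits completely in $k_r$, and the groups $y_1^j\langle a,b\rangle y_1^{-j}$ ($0\le j<p^r$) are decomposition groups at the $p^r$ primes above it. By (G3), we obtain the following property.

\begin{enumerate}
\item[\textbf{(B)}] The group $G_{S_p}(k_r)$ has a basis which consists of pairs $a_i,b_i$ ($1\le i\le p^r$) and of $1+(p-2)p^r\ge p^r$ further elements. The groups $\langle a_i,b_i\rangle$ are decomposition groups at distinct primes $\fp_i$ whose completions are $\Q_p$.
\end{enumerate}

\subsection{Galois groups with tame ramification}
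In order to produce the modules $\Lambda/(p^e)$, we allow ramification at some primes not above $p$.

\begin{defn}
For integers $n,u\ge0$ and $e_1,\dots,e_u\ge1$, let $F(n;e_1,\dots,e_u)$ be the pro-$p$ group with generators $x_1,\dots,x_n,\sigma_1,\tau_1,\dots,\sigma_u,\tau_u$ and relations
\begin{equation}\label{eq:tame}
\sigma_j\tau_j\sigma_j^{-1}=\tau_j^{1+p^{e_j}}\qquad(1\le j\le u).
\end{equation}
\end{defn}

\begin{prop}\label{prop:product}
Let $F=F(n;e_1,\dots,e_u)$ and $s\ge0$. Let $K=k_r$, where $p^r\ge\max\{n+u,s\}$. Then there are a set $\Sigma=S_p\cup\{\fl_1,\dots,\fl_u\}$ of primes of $K$ and a decomposition
\[
G_\Sigma(K)=F\ast E .
\]
Here $E$ is free on a finite set $\{a_1,b_1,\dots,a_s,b_s\}\sqcup Y$, and $\langle a_i,b_i\rangle$ is a decomposition group at $\fp_i$ for $1\le i\le s$.
\end{prop}

\begin{proof}
Put $G=G_{S_p}(K)$ and $d=r_2(K)+1$. Among the further elements in (B), we choose $x_1,\dots,x_n$ and $v_1,\dots,v_u$. By (A3), we may multiply $v_j$ by an element of $\langle a_1,b_1\rangle$ so that $\chi(v_j)=1+p^{e_j}$. By (A4), there are distinct primes $\fl_j\nmid p$ with $N\fl_j\equiv1\bmod p$ and with Frobenius elements $v_j'$ such that
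\[
v_j'\equiv v_j\mod \Phi(G)\cap\chi^{-1}(1+p^{e_j+1}\Z_p).
\]
Then $N\fl_j-1$ has $p$-adic valuation $e_j$. We still have a basis of $G$ after replacing each $v_j$ by any generator of $\langle v_j'\rangle$.

Put $\widetilde G=G_\Sigma(K)$. We take a decomposition group at $\fl_j$ in $\widetilde G$ with image $\langle v_j'\rangle$, and a generator $\tau_j$ of its inertia group. Let $\sigma_j$ be a power of a Frobenius lift, with exponent in $\Z_p^\times$, such that $\chi(\sigma_j)=1+p^{e_j}$. Then \eqref{eq:tame} holds by (A3). We lift $a_i$ and $b_i$ to a decomposition group at $\fp_i$ in $\widetilde G$. These lifts generate that group, because it has two generators and $a_i,b_i$ are independent modulo $\Phi(G)$. We lift the remaining basis elements arbitrarily.

Since $G=\widetilde G/\nc{\tau_1,\dots,\tau_u}$, the $d$ lifts and the elements $\tau_j$ generate $\widetilde G$. Write $\widetilde G=\mathbb{F}/R$, where $\mathbb{F}$ is free on these $d+u$ elements. By (A2) and the injectivity of \eqref{eq:leopoldt}, we have an exact sequence
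\[
0\longrightarrow\bigoplus_{j=1}^u(\Z/p^{e_j})\,\tau_j\longrightarrow\widetilde G^{\ab}\longrightarrow G^{\ab}=\Z_p^d\longrightarrow0 .
\]
Hence the image $\overline R$ of $R$ in $\mathbb{F}^{\ab}$ has the $\Z_p$-basis $p^{e_1}\tau_1,\dots,p^{e_u}\tau_u$, and $h^1(\widetilde G)=d+u$. By (A1) and (G2), the space $R/R^p[R,\mathbb{F}]$ has dimension $u$. The $u$ relators \eqref{eq:tame} lie in $R$, and they are independent in its quotient $\overline R/p\overline R$. Thus they generate $R$ normally by (G1). This is the required decomposition, where $Y$ is the set of all lifted basis elements other than the $x_i$, the $\sigma_j$ and $a_1,b_1,\dots,a_s,b_s$.
\end{proof}

\section{An exact Chebotarev theorem for a moving $\Z_p$-extension}\label{sec:cheb}

\subsection{Statement of the result}
The following theorem is our main tool. Its point is the equality $\varphi(w_j')=\varphi(w_j)$, which holds in the infinite group $\cG$.

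\begin{thm}\label{thm:cheb}
Let $F=F(n;e_1,\dots,e_u)$. Let $\cG$ be a $p$-adic analytic pro-$p$ group, and let
\[
F\overset{\varphi}{\longrightarrow}\cG\overset{\psi}{\longrightarrow}\Gamma
\]
be surjective homomorphisms. Let $w_1,\dots,w_m\in F$, and let $N$ be an open normal subgroup of $F$. Let $K=k_r$, where $p^r\ge\max\{n+u,\ m\dim\cG\}$.

Then there are a $\Z_p$-extension $K_\infty/K$, disjoint finite sets $S$ and $T_0$ of primes of $K$, distinct primes $\fq_1,\dots,\fq_m$ outside $S\cup T_0\cup S_p$, and an isomorphism $\Pi_S^{T_0}(K_\infty/K)\cong F$ with the following properties.
\begin{enumerate}
\item The restriction map $\Pi_S^{T_0}(K_\infty/K)\to\Gamma$ corresponds to $\psi\varphi$.
\item For each $j$, some Frobenius element at $\fq_j$ corresponds to an element $w_j'\in w_jN$ with $\varphi(w_j')=\varphi(w_j)$.
\end{enumerate}
If $u=0$, then $S\subset S_p$.
\end{thm}

\begin{cor}\label{cor:relations}
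Assume in addition that $\psi\varphi(w_j)=1$ for all $j$, and put $T=T_0\cup\{\fq_1,\dots,\fq_m\}$. Then
\[
\Pi_S^T(K_\infty/K)\cong F/\nc{w_1',\dots,w_m'},
\]
and the restriction map to $\Gamma$ is induced by $\psi\varphi$.
\end{cor}

\begin{proof}
The decomposition groups at $\fq_j$ in $\Pi_S^{T_0}(K_\infty/K)$ are the conjugates of $\langle w_j'\rangle$. They fix $K_\infty$, since $\psi\varphi(w_j')=1$. Hence they are also the decomposition groups at the primes of $K_\infty$ above $\fq_j$.
\end{proof}

The rest of this section is devoted to the proof of Theorem \ref{thm:cheb}.

\subsection{Choice of the primes}
Put $s=m\dim\cG$, and take $\Sigma$ and the decomposition $G:=G_\Sigma(K)=F\ast E$ of Proposition \ref{prop:product}. Take $\cU$ and $V$ as in (G4). We write $V$ additively, and we identify it with every $\cU_\nu/\cU_{\nu+1}$.

We divide $\{1,\dots,s\}$ into $m$ subsets $I_1,\dots,I_m$ of size $\dim\cG$. We choose $c_1,\dots,c_s\in\cU$ such that
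\begin{enumerate}
\item[(i)] for each $j$, the classes $\overline c_i$ with $i\in I_j$ form a basis of $V$;
\item[(ii)] $\psi(c_i)\neq1$ for every $i$.
\end{enumerate}
This is possible: since $\psi(\cU_1)\ne1$, every coset of $\cU_1$ contains an element outside $\Ker\psi$. We also choose $\widetilde c_i\in F$ with $\varphi(\widetilde c_i)=c_i$.

Let $\theta_0:G\to F$ be the homomorphism which is the identity on $F$ and satisfies
\[
\theta_0(a_i)=\widetilde c_i,\qquad\theta_0(b_i)=1,\qquad\theta_0(y)=1\quad(y\in Y).
\]
We put $\pi_0=\varphi\theta_0:G\to\cG$, and we let $G$ act on $V$ by conjugation through $\pi_0$. Let $\cR$ be the finite subset of $G$ which consists of the elements
\begin{equation}\label{eq:R}
y\ \ (y\in Y),\qquad g_i=a_i\widetilde c_i^{\,-1}\ \ (1\le i\le s),\qquad h_j=w_j\prod_{i\in I_j}b_i\ \ (1\le j\le m),
\end{equation}
where the products are taken in any fixed order. We have $\theta_0(h_j)=w_j$. The quotient of $G$ by all the $y$, $g_i$ and $b_i$ is generated by the image of $F$, and therefore
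\begin{equation}\label{eq:kernel}
\Ker\theta_0=\nc{\,y,\ g_i,\ b_i\mid y\in Y,\ 1\le i\le s\,}.
\end{equation}

Let $\cD$ be the space of cocycles $d:G\to V$ which vanish on $F$ and satisfy $d(b_i)\in\Fp\,\overline c_i$ for all $i$. Our convention is $d(gh)=d(g)+g\cdot d(h)$.

\begin{lemma}\label{lem:cocycle}
The map $\cD\to V^{\cR}$ given by $d\mapsto(d(g))_{g\in\cR}$ is bijective.
\end{lemma}

\begin{proof}
Since $G=F\ast E$ with $E$ free, an element of $\cD$ is uniquely given by arbitrary values $d(y)\in V$, $d(a_i)\in V$ and $d(b_i)\in\Fp\overline c_i$. The cocycle $d$ vanishes on $F$, and the elements $b_i$ act trivially on $V$. Hence
\[
d(g_i)=d(a_i),\qquad d(h_j)=w_j\cdot\sum_{i\in I_j}d(b_i).
\]
The lemma follows from condition (i).
\end{proof}

The space $\cD$ is finite, and the zero set of a cocycle is an open subgroup. Thus we can choose an open normal subgroup
\[
M\subset\Phi(G)\cap\theta_0^{-1}(N)
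\]
of $G$ on which all elements of $\cD$ vanish. By condition (ii), we can then choose $\nu_0\ge1$ such that
\begin{equation}\label{eq:nu}
a_i^{p^{\nu_0}}\in M\quad\text{and}\quad\psi(c_i)\notin\psi(\cU_{\nu_0})\qquad(1\le i\le s).
\end{equation}
Finally, by (A4), we choose distinct primes $\fq_g\notin\Sigma$ for $g\in\cR$, with Frobenius elements
\begin{equation}\label{eq:frob}
g'\in g\,\bigl(M\cap\pi_0^{-1}(\cU_{\nu_0})\bigr).
\end{equation}
We write $y'$, $g_i'$ and $h_j'$ for the Frobenius elements attached to the three kinds of elements in \eqref{eq:R}. By the choice of $M$, we have
\begin{equation}\label{eq:same}
d(g')=d(g)\qquad(d\in\cD,\ g\in\cR).
\end{equation}
The primes $\fq_g$ are fixed from now on.

\subsection{Successive approximation}
So far $\pi_0(g')$ and $\pi_0(g)$ agree only modulo $\cU_{\nu_0}$. We now deform $\pi_0$ so as to obtain an equality.

\begin{prop}\label{prop:hensel}
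There are a homomorphism $\pi:G\to\cG$ and elements $z_1,\dots,z_s\in p^{\nu_0}\Z_p$ such that
\begin{enumerate}
\item[(a)] $\pi|_F=\varphi$ and $\pi\equiv\pi_0\bmod\cU_{\nu_0}$;
\item[(b)] $\pi(b_i)=\pi(a_i)^{z_i}$ for all $i$;
\item[(c)] $\pi(g')=\pi_0(g)$ for all $g\in\cR$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\nu\ge\nu_0$. Suppose that $(\pi,(z_i))$ satisfies (a) and (b), and that it satisfies (c) modulo $\cU_\nu$. By \eqref{eq:frob}, the pair $(\pi_0,(0))$ has these properties for $\nu=\nu_0$. We construct a pair with the same properties for $\nu+1$.

By Lemma \ref{lem:cocycle} and \eqref{eq:same}, there is $d\in\cD$ such that $d(g')$ is the class of $\pi_0(g)\pi(g')^{-1}$ in $\cU_\nu/\cU_{\nu+1}=V$ for every $g\in\cR$. Write $d(b_i)=n_i\overline c_i$ with $n_i\in\Z$. Choose $\epsilon_y,\epsilon_i\in\cU_\nu$ which represent $d(y)$ and $d(a_i)$. We put $z_i^+=z_i+n_ip^\nu$, and we define $\pi^+:G\to\cG$ by
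\[
\pi^+|_F=\varphi,\qquad\pi^+(y)=\epsilon_y\pi(y),\qquad\pi^+(a_i)=\epsilon_i\pi(a_i),\qquad\pi^+(b_i)=\pi^+(a_i)^{z_i^+}.
\]
By (a), the element $\pi(a_i)$ lies in $\cU$, and its class in $V$ is $\overline c_i$. In $\cU/\cU_{\nu+1}$ the element $\epsilon_i$ is central and $\epsilon_i^p=1$. Since $p$ divides $z_i^+$, we obtain
\[
\pi^+(b_i)\equiv\pi(a_i)^{z_i^+}=\pi(a_i)^{n_ip^\nu}\,\pi(b_i)\mod\cU_{\nu+1}.
\]
The element $\pi(a_i)^{n_ip^\nu}\in\cU_\nu$ represents $n_i\overline c_i=d(b_i)$.

It follows that $\pi^+\equiv\pi\bmod\cU_\nu$. Hence $g\mapsto\pi^+(g)\pi(g)^{-1}\bmod\cU_{\nu+1}$ is a cocycle with values in $V$, for the action through $\pi$. This is also the action through $\pi_0$, because $\cU$ acts trivially on $V$. The cocycle agrees with $d$ on $F$ and on the basis of $E$, so it is equal to $d$. By the choice of $d$, we get $\pi^+(g')\equiv\pi_0(g)\bmod\cU_{\nu+1}$ for all $g\in\cR$. The pair $(\pi^+,(z_i^+))$ also satisfies (a) and (b).

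This step changes $\pi$ only within $\cU_\nu$ and $z_i$ only within $p^\nu\Z_p$. Hence the resulting sequence of pairs converges, and its limit satisfies (a), (b) and (c).
\end{proof}

\subsection{Determination of the Galois group}

\begin{proof}[Proof of Theorem \ref{thm:cheb}]
Take $\pi$ and $z_i$ as in Proposition \ref{prop:hensel}. The map $\psi\pi:G\to\Gamma$ is surjective, since its restriction to $F$ is $\psi\varphi$. It defines a $\Z_p$-extension $K_\infty/K$. We put
\[
S=\Sigma\setminus\{\fp_1,\dots,\fp_s\},\qquad
T_0=\{\fp_i,\ \fq_{g_i}\mid1\le i\le s\}\cup\{\fq_y\mid y\in Y\},\qquad\fq_j=\fq_{h_j}.
\]
The field $K_{\infty,S}^{T_0}$ is a pro-$p$ extension of $K$ unramified outside $\Sigma$. As the primes $\fp_i$ belong to $T_0$, it is the largest subextension of $K_\Sigma/K_\infty$ in which the primes above $T_0$ split completely. Thus $\Pi_S^{T_0}(K_\infty/K)=G/R$, where $R$ is normally generated by the groups $D_v\cap\Ker(\psi\pi)$ for $v\in T_0$, and $D_v\subset G$ is a decomposition group at $v$.

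We compute these groups. By (c), we have $\pi(y')=\pi(g_i')=1$. Hence the primes $\fq_y$ and $\fq_{g_i}$ contribute $\langle y'\rangle$ and $\langle g_i'\rangle$. At $\fp_i$ we have $D_{\fp_i}=\langle a_i,b_i\rangle$. The element
\[
b_i'=b_ia_i^{-z_i}
\]
lies in $\Ker\pi$ by (b). The quotient of $D_{\fp_i}$ by the normal closure of $b_i'$ is generated by $a_i$. By (a) and \eqref{eq:nu}, we have $\psi\pi(a_i)\ne1$. As $\Gamma$ is torsion-free, $\psi\pi$ is injective on this procyclic quotient. Hence $D_{\fp_i}\cap\Ker(\psi\pi)$ is the normal closure of $b_i'$ in $D_{\fp_i}$, and
\begin{equation}\label{eq:Rprime}
R=\nc{\,y',\ g_i',\ b_i'\mid y\in Y,\ 1\le i\le s\,}.
\end{equation}

Let $\alpha$ be the endomorphism of $G=F\ast E$ which is the identity on $F$ and satisfies
\[
\alpha(y)=y',\qquad\alpha(a_i)=g_i'\,\widetilde c_i,\qquad\alpha(b_i)=b_i'.
\]
By \eqref{eq:nu} and \eqref{eq:frob}, the congruence $\alpha(g)\equiv g\bmod M$ holds for these generators, and hence for all $g\in G$. Since $M\subset\Phi(G)$, the map $\alpha$ is an automorphism by (G1). We have $\alpha(g_i)=g_i'$. By \eqref{eq:kernel} and \eqref{eq:Rprime}, it follows that $\alpha(\Ker\theta_0)=R$. Thus $\theta=\theta_0\alpha^{-1}$ induces an isomorphism
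\[
\Pi_S^{T_0}(K_\infty/K)=G/R\overset{\sim}{\longrightarrow}F .
\]

The homomorphisms $\pi\alpha$ and $\pi_0$ agree on $F$ and on the basis of $E$. Hence $\pi=\pi_0\alpha^{-1}=\varphi\theta$, which proves (1). Put $w_j'=\theta(h_j')$. We have $\alpha^{-1}(h_j')\equiv h_j'\equiv h_j\bmod M$ and $\theta_0(M)\subset N$, so that $w_j'\in w_jN$. By (c),
\[
\varphi(w_j')=\pi(h_j')=\pi_0(h_j)=\varphi(w_j).
\]
This proves (2). If $u=0$, then $\Sigma=S_p$, which gives the last assertion.
\end{proof}

\section{Application to the realization problem}

Corollary \ref{cor:relations} realizes a given presentation up to a perturbation which is invisible in $\cG$. It remains to choose $\cG$ and $N$ so that such a perturbation does not change the group or the module being presented.

\subsection{Realization of $p$-adic analytic groups}

\begin{thm}\label{thm:groups}
Let $\cG$ be a $p$-adic analytic pro-$p$ group and $\psi:\cG\to\Gamma$ a surjection. Take a presentation of $\cG$ with $n$ generators and $m$ relations. Let $K=k_r$, where $p^r\ge\max\{n,\ m\dim\cG\}$. Then there are a $\Z_p$-extension $K_\infty/K$, a set $S\subset S_p$ and a finite set $T$ disjoint from $S$ such that
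\[
\Pi_S^T(K_\infty/K)\cong\cG .
\]
Under this isomorphism the restriction map to $\Gamma$ corresponds to $\psi$.
\end{thm}

\begin{proof}
A finite presentation exists by (G4). Let $\varphi:F\to\cG$ be the given one, with $F$ free of rank $n$ and $R=\Ker\varphi=\nc{w_1,\dots,w_m}$. The subgroup $R^p[R,F]$ is open in $R$. Hence there is an open normal subgroup $N$ of $F$ with $N\cap R\subset R^p[R,F]$.

We apply Theorem \ref{thm:cheb} to these data. Since $\varphi(w_j')=\varphi(w_j)=1$, we have $w_j'\in R$ and $w_j^{-1}w_j'\in N\cap R$. By (G1), the elements $w_j'$ generate $R$ normally. Corollary \ref{cor:relations} now gives $\Pi_S^T(K_\infty/K)\cong F/R=\cG$.
\end{proof}

\begin{cor}\label{cor:Zp}
Let $X$ be a $\Lambda$-module which is finitely generated over $\Z_p$. For every sufficiently large $r$, we have $X\cong X_S^T(K_\infty)$ for some $\Z_p$-extension $K_\infty$ of $k_r$, some $S\subset S_p$ and some finite set $T$ disjoint from $S$.
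\end{cor}

\begin{proof}
The pro-$p$ group $X\rtimes\Gamma$ has finite rank, and hence it is $p$-adic analytic. We apply Theorem \ref{thm:groups} to this group and its projection onto $\Gamma$.
\end{proof}

\subsection{Realization of $\Lambda$-modules}
For modules of positive rank or positive $\mu$-invariant, the group $X\rtimes\Gamma$ is not analytic. The following lemma shows that an analytic group can nevertheless determine the module.

\begin{lemma}\label{lem:determinacy}
Let $P$ be a finitely generated $\Lambda$-module and $\Delta\in\Lambda$. Let $\rho,\rho':\Lambda^m\to P$ and $\rho^\ast:P\to\Lambda^m$ be $\Lambda$-linear maps. Assume that $\rho^\ast\rho$ is multiplication by $\Delta$ and that $\rho'\equiv\rho\bmod t\Delta P$. Then $\Coker\rho'\cong\Coker\rho$.
\end{lemma}

\begin{proof}
Since $\Lambda^m$ is free, we can write $\rho'=\rho+t\Delta\,\eta$ with a linear map $\eta:\Lambda^m\to P$. Then
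\[
\rho'=(1+t\,\eta\rho^\ast)\circ\rho .
\]
The endomorphism $1+t\,\eta\rho^\ast$ of $P$ is surjective by Nakayama's lemma. It is bijective because $P$ is Noetherian.
\end{proof}

\begin{thm}\label{thm:modules}
Let $X=X_0\oplus\bigoplus_{j=1}^u\Lambda/(p^{e_j})$, where $X_0$ is a finitely generated $\Lambda$-module without $p$-torsion and $e_j\ge1$. For every sufficiently large $r$, we have $X\cong X_S^T(K_\infty)$ for some $\Z_p$-extension $K_\infty$ of $k_r$ and some disjoint finite sets $S$ and $T$.
\end{thm}

\begin{proof}
The ring $\Lambda$ is regular of dimension two, and $p$ is a non-zero-divisor on $X_0$. By the Auslander--Buchsbaum formula, there is an exact sequence
\[
0\longrightarrow\Lambda^{m_0}\overset{\rho_0}{\longrightarrow}\Lambda^{n}\longrightarrow X_0\longrightarrow0 .
\]
Since $X_0[p]=0$, the map $\rho_0$ remains injective modulo $p$. Hence it has an $m_0\times m_0$ minor $\Delta$ which is not divisible by $p$; we take $\Delta=1$ if $m_0=0$. The adjugate of the corresponding submatrix gives $\rho_0^\ast:\Lambda^n\to\Lambda^{m_0}$ with $\rho_0^\ast\rho_0=\Delta$.

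Put $F=F(n+1;e_1,\dots,e_u)$, and denote its first $n+1$ generators by $x_0,\dots,x_n$. Let $H$ be the kernel of the map $F\to\Gamma$ which sends $x_0$ to $\gamma$ and all other generators to $1$. By (G3) and \eqref{eq:tame}, we have
\[
P:=H^{\ab}=\bigoplus_{i=1}^n\Lambda\,x_i\ \oplus\ \bigoplus_{j=1}^u\Lambda\,\sigma_j\ \oplus\ \bigoplus_{j=1}^u\bigl(\Lambda/(p^{e_j})\bigr)\tau_j
\]
and $F/[H,H]=P\rtimes\Gamma$. Put $m=m_0+u$. Let $\rho:\Lambda^m=\Lambda^{m_0}\oplus\Lambda^u\to P$ be the map $\rho_0\oplus\mathrm{id}$ into the first two summands. Then $\Coker\rho=X$. Let $\rho^\ast:P\to\Lambda^m$ be $\rho_0^\ast$ on the first summand, multiplication by $\Delta$ on the second, and zero on the third. Then $\rho^\ast\rho=\Delta$.

Since $p$ does not divide $t\Delta$, the Weierstrass preparation theorem shows that $P/t\Delta P$ is finitely generated over $\Z_p$. Hence
\begin{equation}\label{eq:cG}
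\cG=(P/t\Delta P)\rtimes\Gamma
\end{equation}
is a $p$-adic analytic pro-$p$ group. Let $\varphi:F\to\cG$ and $\psi:\cG\to\Gamma$ be the natural surjections. We choose $w_1,\dots,w_m\in H$ which lift the images under $\rho$ of the standard basis of $\Lambda^m$.

We apply Theorem \ref{thm:cheb} and Corollary \ref{cor:relations} with $N=F$. Since $\varphi(w_j')=\varphi(w_j)$, the element $w_j'$ lies in $H$ and has the same image as $w_j$ in $P/t\Delta P$. The classes of the $w_j'$ in $P$ therefore define a map $\rho':\Lambda^m\to P$ with $\rho'\equiv\rho\bmod t\Delta P$. By Lemma \ref{lem:determinacy},
\[
X_S^T(K_\infty)\cong\bigl(H/\nc{w_1',\dots,w_m'}\bigr)^{\ab}=\Coker\rho'\cong\Coker\rho=X,
\]
where the normal closure is taken in $F$.
\end{proof}

\begin{cor}\label{cor:pseudo}
Every elementary $\Lambda$-module is isomorphic to a module $X_S^T(K_\infty)$, and every finitely generated $\Lambda$-module admits a pseudo-isomorphism to such a module. The base field can be taken to be $k_r$ for any sufficiently large $r$.
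\end{cor}

\begin{proof}
The module $\Lambda^a\oplus\bigoplus_i\Lambda/(f_i)$ has no $p$-torsion when the $f_i$ are distinguished. Thus Theorem \ref{thm:modules} applies to every elementary module. The second assertion follows from the structure theorem \cite[Theorem 13.12]{Wa}.
\end{proof}

\begin{cor}\label{cor:poly}
Let $\lambda\ge1$ and $p^r\ge\lambda+2$. For every distinguished polynomial $f$ of degree $\lambda$, we have $\Lambda/(f)\cong X_S^T(K_\infty)$ for some $\Z_p$-extension $K_\infty$ of $k_r$, some $S\subset S_p$ and some finite set $T$ disjoint from $S$.
\end{cor}

\begin{proof}
In the proof of Theorem \ref{thm:modules}, we take $n=m=1$, $u=0$ and $\Delta=f$. Then $F$ is free of rank two, and the group \eqref{eq:cG} has dimension $\lambda+2$. Hence the condition on $r$ in Theorem \ref{thm:cheb} is satisfied.
\end{proof}

\begin{rem}
\begin{enumerate}
\item It is necessary to move the $\Z_p$-extension. For $z\in\Z_p^\times$, consider the quadratic polynomial with roots $p$ and $(1+p)^z-1$. The set $\{z,z^{-1}\}$ is an invariant of this polynomial which does not depend on the choice of $\gamma$. Hence no countable collection of $\Z_p$-extensions, such as the collection of all cyclotomic ones, realizes all these polynomials.
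\item We do not know whether every finitely generated $\Lambda$-module is isomorphic, and not merely pseudo-isomorphic, to some $X_S^T(K_\infty)$. For example, the module $\Lambda/(p^2)\oplus\Lambda/(p,t)$ is covered neither by Corollary \ref{cor:Zp} nor by Theorem \ref{thm:modules}. The prime $p=2$ is also left open, since \S\ref{sec:fields} uses the fact that $\mu_p\not\subset\Q_p$.
\end{enumerate}
\end{rem}

\end{document}
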